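# Envelopes of meromorphy of symplectic surfaces of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed surface of any genus, symplectically immersed with positive double points in a disc-convex Kähler surface $X$, and let $c_1(X)[M]>0$. Unless $M$ is an embedded sphere of square $0$ or $-1$, we prove that $X$ is projective and that every meromorphic function near $M$ is rational. The proof uses a maximum principle for pseudoholomorphic curves with cusps and a continuity principle for a ramified completion of the envelope.

Bibliography: 17 titles.

## 0. Introduction

This paper concerns meromorphic functions defined near a real surface in a Kähler surface $(X,\omega)$. Complex surfaces are connected and second countable. The *envelope of meromorphy* $(\widehat U,\pi)$ of a domain $U\subset X$ is the largest unramified domain over $X$ to which all meromorphic functions on $U$ extend. Disc-convexity is recalled in §2; it holds for every compact surface.

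Let $S$ be a closed connected oriented surface of genus $g$.

**Definition.** An immersion $u:S\to X$ is *symplectic* if $u^*\omega>0$.

If the only singularities of $M=u(S)$ are $\delta$ transverse positive double points, then
$$[M]^2=c_1(X)[M]+2g-2+2\delta .\tag{0.1}$$
Thus $c_1(X)[M]>0$ implies $[M]^2>0$, except for embedded spheres of square $0$ or $-1$.

**Main theorem.** *Let $u:S\to X$ be a symplectic immersion of a closed connected surface of arbitrary genus in a disc-convex Kähler surface. Suppose that $M=u(S)$ has only positive double points, that $c_1(X)[M]>0$, and that $M$ is not an embedded sphere of square $0$ or $-1$. Then $X$ is a projective surface, birational to a ruled surface, and*
$$\widehat U=X$$
*for every connected neighborhood $U$ of $M$. In other words, every meromorphic function on $U$ is rational.*

A fiber of a ruling and an exceptional curve show that the two exclusions are necessary. The condition $c_1(X)[M]>0$ is also sharp (see the end of §4).

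Ivashkovich and Shevchishin [1] (see also [2], [3]) treat the case $g=0$, and conclude that $\widehat U$ contains a rational curve $C$ with $\pi^*c_1(X)[C]>0$. The theorem above removes the restriction on the genus and determines the whole envelope.

For $X=\mathbb{CP}^2$ the result follows from work of Nemirovski [4], [5], which does not need $M$ to be symplectic and covers some other special surfaces. His method applies Seiberg–Witten theory to a Stein envelope. It therefore depends on a solution of the Levi problem over $X$, which is not available for general rational or ruled surfaces. When $X$ is assumed compact, it is known that $X$ is rational or ruled [6; Corollary 1.5]. When $M$ is a complex curve, rationality belongs to the classical theory of formal functions [7].

We follow the strategy of [1], which is to deform $M$ by Gromov's method [8] inside the envelope. Three further ingredients are needed. In §1 we deal with cusps, which obstruct deformations in positive genus. The idea of using the second variation at a cusp is due to Shevchishin [9; Theorem 2], and we prove a form of it that needs no genericity. In §3 we complete the envelope by adding compact curves along which $\pi$ may ramify. In §4 we contract exceptional curves in the completion, which is not yet known to be compact.

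The completion is necessary. Theorem 4.2 of [1] asserts that $\widehat U$ itself is disc-convex, and the related lifting question is raised in [10; Problem 4]. Example 3.6 shows that this assertion fails. Accordingly we use §§1–3 of [1], but not §4. For the two excluded kinds of spheres we obtain a rational curve with $\pi^*c_1(X)[C]>0$ in the completed envelope (Theorem 4.4). We do not prove that it can be chosen in $\widehat U$, as stated in [1].

## 1. Pseudoholomorphic curves and the second variation at a cusp

Let $(Y,\omega,J_{\rm st})$ be a Kähler surface and $O\Subset Y$ an open set. The formula $J=J_{\rm st}(1+P)(1-P)^{-1}$ identifies the $\omega$-tame almost complex structures with the antilinear endomorphisms $P$ of $TY$ satisfying $|P|<1$. A given closed embedded symplectic surface $M\subset O$ is holomorphic for a tame structure $J_M$ that equals $J_{\rm st}$ off a compact subset of $O$ [3; Lemmas 1.2.4, 1.4.2].

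Choose smooth antilinear endomorphisms $P_1,P_2,\dots$, compactly supported in $O$, with $\sum\|P_i\|_{C^k}<\infty$ for all $k$. We require that their span contain the endomorphism corresponding to $J_M$. We also require that, for each open $O'\subset O$, those supported in $O'$ span a uniformly dense set of antilinear endomorphisms compactly supported in $O'$. For $x\in\ell^2$ let $J_x$ correspond to $P_x=\sum x_iP_i$, and put
$$\mathcal J=\{x\in\ell^2:\ \sup|P_x|<\rho\},$$
where $\rho<1$ is so close to $1$ that $J_M$ is included. This set is open and convex, and $J_0=J_{\rm st}$.

We use the standard local theory of pseudoholomorphic curves [11], including positivity of intersections and the adjunction inequality. A curve is *simple* if it is a nonconstant map of a closed connected Riemann surface that is not a multiple cover. The structures $J_x$ are uniformly tame. Hence the monotonicity lemma gives $\hbar>0$ such that every nonconstant closed $J_x$-curve meeting $\overline O$ has $\omega$-area at least $\hbar$, for all $x\in\mathcal J$.

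Let $u:(S,j)\to(Y,J_x)$ be simple, and put $E=u^*TY$. It is a zero of
$$\sigma(u,j,x)=du+J_x\circ du\circ j .$$
We let $u$ vary in $C^{3,\alpha}$ and $j$ over all complex structures of class $C^{2,\alpha}$. The linearization is
$$L(v,\dot j,\dot x)=Dv+J\circ du\circ\dot j+\dot J\circ du\circ j,$$
where $D$ is $2\bar\partial$ plus a real-linear term of order zero.

We recall the following from [1; §1]. The homomorphism $du:TS\to E$ is holomorphic for a holomorphic structure on $E$. If $Z_{du}$ is its zero divisor, then $D$ induces an operator $D_N$ of the same kind on the line bundle $N=E/TS(Z_{du})$. The operator $D_N$ is surjective if $\deg N>2g-2$, and for $g=0$ its cokernel has even real dimension [1; Corollary 1.6]. When $D_N$ is surjective, the curve *persists*, that is, it deforms with every small change of $x$. In particular, immersed curves with $c_1>0$ persist.

Fix a symmetric connection $\nabla$ on $Y$. Given a coordinate $z$ centered at $z_0\in S$, write $\nabla_\zeta v(z_0)=\zeta v'+\bar\zeta v''$ for $\zeta\in T_{z_0}S=\mathbb C$.

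**Lemma 1.1.** *If $u$ is simple and meets $O$, then the map $\xi=(v,\dot j,\dot x)\mapsto(L\xi,v')$ is surjective.*

**Proof.** Its range is closed because $D$ is Fredholm. Suppose that $\tau(L\xi)=\operatorname{Re}\ell(v')$ for all $\xi$, where $\tau$ is a continuous functional and $\ell\in E_{z_0}^*$.

Off $z_0$ the distribution $\tau$ solves $D^*\tau=0$ and is smooth. Varying $J$ near an embedded point of the curve in $O$ shows that $\tau$ vanishes on an open set. By unique continuation, $\tau$ is supported at $z_0$.

The equation $Dv=0$ has local solutions $v=zs$ with $s(0)$ prescribed, since the equation for $s$ is of Cauchy–Riemann type with bounded coefficients. Cutting off such a solution gives $\operatorname{Re}\ell(s(0))=0$. Hence $\ell=0$. Then $D^*\tau=0$ on all of $S$, and so $\tau=0$. ∎

**Theorem 1.2.** *Let $u$ be a simple $J_x$-curve that meets $O$ and has $c_1[u]>0$. Let $\Psi$ be a smooth function on $\mathcal J$ with $d\Psi(x)\ne0$. Then there are zeros $(u_1,j_1,x_1)$ of $\sigma$, arbitrarily close to $(u,j,x)$, with $\Psi(x_1)<\Psi(x)$.*

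**Proof.** By Lemma 1.1, $\sigma^{-1}(0)$ is locally a manifold with tangent space $\ker L$. Suppose that $\Psi$ has a local minimum on it at $(u,j,x)$.

*Step 1. The Lagrange multiplier.* There is a smooth $E^*$-valued $(1,0)$-form $\eta\neq0$ such that
$$d\Psi(\dot x)=\operatorname{Re}\int_S\eta\wedge L(v,\dot j,\dot x).$$
Varying $\dot j$ shows that $\eta$ annihilates $du(TS)$. Varying $v$ gives $D^*\eta=0$, or equivalently
$$\operatorname{Re}(\eta\wedge Ds)=-2\,d\operatorname{Re}\eta(s)\tag{1.1}$$
for all local sections $s$. Thus $\eta$ is a section of $N^*\otimes K_S$ annihilated by $D_N^*$. By the similarity principle, its zeros have finite positive orders, whose sum is
$$\deg(N^*\otimes K_S)=\deg Z_{du}-c_1[u]<\deg Z_{du}.$$
So there is a point $z_0$ at which $du$ vanishes to some order $m$, while
$$\eta=z^\nu(\ell+o(1))\,dz,\qquad \ell\ne0,\quad 0\le\nu<m .$$

We use the exponential map of $\nabla$ as a chart for maps, and pointwise defined charts and trivializations for $j$ and $\sigma$. The Hessian of $\Psi$ on $\ker L$ is then
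$$H(\xi_1,\xi_2)=d^2\Psi(\dot x_1,\dot x_2)-\operatorname{Re}\int_S\eta\wedge d^2\sigma(\xi_1,\xi_2),$$
and it is positive semidefinite.

*Step 2. A residue formula.* For a vector field $w$ put $\xi_w=(du(w),\mathcal L_wj,0)$. The expression $\sigma$ is equivariant under the local flow of $w$, and $\sigma(t\xi)=O(t^2)$ for $\xi=(v,\dot j,\dot x)\in\ker L$. Differentiating once in $t$ and once along the flow gives the local identity
$$d^2\sigma(\xi_w,\xi)+L(\nabla_wv,\,*\,,0)=0 .\tag{1.2}$$
The entry $*$ is immaterial, because $\eta$ annihilates $du(TS)$.

Take the vector field $w=c\chi z^{-\nu-1}$, where $c\in\mathbb C$ and $\chi$ is a cut-off function equal to $1$ near $z_0$. Since $\nu<m$, the section $du(w)$ is smooth at $z_0$. Also $\mathcal L_wj=0$ near $z_0$. Hence $\xi_w$ extends to an element $\xi_c\in\ker L$. Applying (1.2) and (1.1) outside a small disc, we obtain
$$H(\xi_c,\xi)=2\lim_{r\to0}\operatorname{Re}\oint_{|z|=r}\eta(\nabla_wv)=-4\pi\operatorname{Im}\big(c\,\ell(v')\big).\tag{1.3}$$
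The term with $v''$ disappears because $\oint z^\nu\bar z^{-\nu-1}dz=0$.

*Step 3.* The first component of $\xi_c$ is $ce$ for a fixed section $e$. Since $du(z_0)=0$, we have $(ce)'=ce'$. Therefore
$$H(\xi_c,\xi_c)=-4\pi\operatorname{Im}\big(c^2\ell(e')\big).$$
This is nonnegative for all $c$, so it is zero. Semidefiniteness now gives $H(\xi_c,\cdot)=0$. By (1.3), $\ell(v')=0$ on $\ker L$, contrary to Lemma 1.1. ∎

## 2. Compactness and the existence of complex curves

**Definition 2.1.** Let $C_n$ be compact connected Riemann surfaces with nonempty boundary, all of one topological type. A sequence of holomorphic maps $v_n:C_n\to Y$ is *admissible in $Y$* if the following conditions hold:

1. the areas are bounded;
2. each boundary circle has a collar, conformally identified with a fixed annulus, on which the $v_n$ converge to a nonconstant map into $Y$.

Disc-convexity [1; Definition 4.1] implies that the images of an admissible sequence lie in a compact set. This is all that we use of it.

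**Definition 2.2.** Let $R\subset Y$ be an analytic set of dimension at most one whose connected components are compact. The Kähler surface $Y$ is *disc-convex modulo $R$* if the images of every sequence admissible in $Y\setminus R$ lie in a compact subset of $Y$.

**Remark.** This property is preserved when $R$ is enlarged. By [1; Lemma 3.6], the holomorphic maps near $v_n$ form a Banach manifold modeled on the holomorphic sections of the trivial bundle $v_n^*TY$. Evaluation at each point is therefore a submersion. So an arbitrarily small deformation makes $v_n$ miss a given discrete set, or moves one of its values off a given curve.

For the rest of this section $Y$ is disc-convex modulo $R$.

**Lemma 2.1.** *Let $J_n\to J$ be smoothly convergent tame structures equal to $J_{\rm st}$ off a compact set $K$. Let $u_n$ be nonconstant $J_n$-holomorphic maps of closed connected surfaces of bounded genus. If they meet $K$ and represent one class $A\in H_2(Y)$, then their images lie in a compact set. If $R=\varnothing$, a bound on the areas may replace the condition on the class.*

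**Proof.** Suppose that a subsequence contains points tending to infinity. Choose a smoothly bounded domain $\Omega\Subset Y$ that contains $K$ and a cycle representing $A$, with $\partial\Omega\cap R=\varnothing$. Every curve of $R$ outside $\Omega$ has zero intersection number with $A$. By positivity of intersections it is disjoint from all the $u_n$.

We apply Fish's theorem [12; Theorem A]. It states that compact pseudoholomorphic curves of bounded area and genus in $\overline\Omega$, with boundaries on $\partial\Omega$, have a Gromov convergent subsequence after $\Omega$ is shrunk by an arbitrarily small amount. In particular, the trimmed curves have a fixed number of boundary circles and converge on collars of them.

The parts trimmed away, together with these collars, therefore form finitely many admissible sequences. After a small deformation they also miss the isolated points of $R$, and are admissible in $Y\setminus R$. So they lie in a compact set, a contradiction. ∎

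**Theorem 2.2.** *Let $M\subset Y$ be a closed connected embedded symplectic surface, and let $\omega[M]\le\mu\,c_1[M]$ with $\mu>0$. Then $Y$ contains an irreducible compact complex curve $C$ with $\omega[C]\le\mu\,c_1[C]$.*

**Proof.** Suppose that it does not. Take $O\supset M$ and $\mathcal J$ as in §1, and let $g$ be the genus of $M$. For $A\in H_2(Y)$ let $\mathcal J_A$ be the set of $x\in\mathcal J$ for which $A$ is represented by a simple $J_x$-curve of genus at most $g$. Call $A$ *eligible* if $\mathcal J_A\neq\varnothing$ and $\omega[A]\le\mu c_1[A]$.

The class $[M]$ is eligible. Every eligible class has $c_1[A]>0$, hence $A^2\ge-1$ by adjunction. By our assumption $0\notin\mathcal J_A$, and all simple curves in an eligible class meet $O$.

Let $a$ be the infimum of the areas of eligible classes. Among the eligible classes of area less than $a+\hbar$, choose $A$ with $A^2$ least.

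We claim that $\mathcal J_A$ is closed in $\mathcal J$. Let $x_n\in\mathcal J_A$ tend to $x\in\mathcal J$. By Lemma 2.1 and Gromov compactness, $A$ is represented by a connected cycle $\sum m_iC_i$ of simple $J_x$-curves of genus at most $g$. By linearity one of them, say $C_1$, has an eligible class.

The remaining effective cycle $B$, of class $A-[C_1]$, has area less than $\hbar$. Its components therefore miss $\overline O$. They are distinct from $C_1$ and holomorphic for all $J_{x_n}$, so $A\cdot B\ge0$. If $B\ne0$, connectedness gives $C_1\cdot B>0$, and then
$$C_1^2=A^2-A\cdot B-C_1\cdot B<A^2 .$$
This contradicts the choice of $A$. Hence $B=0$ and $x\in\mathcal J_A$.

Thus $\mathcal J_A$ is a nonempty proper closed subset of the connected set $\mathcal J$, and it has a boundary point there. In a Hilbert space, the points having a nearest point in a given closed set are dense [13]. Applying this close to the boundary point, we find $y\notin\mathcal J_A$ with a nearest point $x\in\mathcal J_A$. The function $\Psi=\|\cdot-y\|^2$ attains its minimum over $\mathcal J_A$ at $x$, and $d\Psi(x)\ne0$. Since simplicity is an open condition, this contradicts Theorem 1.2. ∎

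The curve just found may be a *$(-1)$-curve*, that is, a smooth rational curve of square $-1$. To move $M$ away from such a curve we use a variant of McDuff's argument for exceptional spheres [14].

**Lemma 2.3.** *Let $E\subset O$ be an embedded $J_x$-sphere of square $-1$, and let $\mathcal N\subset\mathcal J$ be open and nonempty. Then $E$ is isotopic, through embedded symplectic spheres, to a $J_y$-sphere with $y\in\mathcal N$.*

**Proof.** Since $E$ persists, we may take $x$ generic. Join $x$ to $\mathcal N$ by a generic path $x_t$. By Lemma 1.1 and the Sard–Smale theorem, $\dim\operatorname{coker}D_N\le1$ for all simple spheres over this path that meet $O$. This dimension is even, so all these spheres persist (cf. [1; Corollary 2.7]). Spheres that miss $O$ are holomorphic for every $t$.

Suppose that $E$ has been continued to spheres $E_t$ for $t<t^*$. They all meet $E$, so Lemma 2.1 gives a limit $\sum m_iC_i$ at $t^*$. Since $E^2=-1$, some $C_i$ has $E\cdot C_i<0$. The class $[C_i]$ has simple representatives for $t$ near $t^*$, so positivity of intersections forces $[C_i]=[E]$.

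By area, $C_i$ is the whole limit. It is embedded by adjunction, it persists, and it is the only simple curve in its class. The isotopy therefore continues through $t^*$. ∎

**Corollary 2.4.** *Let $M$ be a closed connected embedded symplectic surface with $c_1[M]>0$ and $M^2>0$, and let $E$ be a $(-1)$-curve. Then $m=M\cdot E\ge0$, and $[M]+m[E]$ is represented by a connected embedded symplectic surface disjoint from $E$.*

**Proof.** Take $O\supset M\cup E$. The surface $M$ persists over a nonempty open set $\mathcal N$. By Lemma 2.3, $M$ and $E$ are symplectically isotopic to distinct curves that are holomorphic for one structure. After a small perturbation these curves meet transversally and positively.

Extend the isotopy of $E$ to a compactly supported Hamiltonian isotopy and apply its inverse. We may thus assume that $M$ meets $E$ itself in $m$ positive transverse points. A local isotopy of $M$ makes the intersections $\omega$-orthogonal [15; Lemma 2.3]. The tangent planes of $M$ at these points are then complex, and a $C^1$-small change makes $M$ complex near them.

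If $m>0$, contract $E$ to a point $p$. Near $p$ the image of $M$ is a complex curve $\{\varphi=0\}$ with an ordinary $m$-fold point. Replace it by $\{\varphi=\varepsilon\chi\}$, where $\chi$ is a cut-off function equal to $1$ near $p$. The new surface is connected and misses $p$. It is complex where $\chi=1$ and $C^1$-close to $M$ elsewhere. Its lift to $Y$ has the required properties. ∎

**Lemma 2.5.** *Suppose that $H_2(Y)$ contains a class of positive square, and that $Y$ contains an irreducible compact curve $C$ with $c_1[C]>0$ and $C^2\ge0$. Then $Y$ is compact and has Kodaira dimension $-\infty$.*

**Proof.** The space of deformations of $C$ has dimension at least
$$\chi(\mathcal O_C(C))=\tfrac12(C^2+c_1[C])>0.$$
Let $\mathcal B$ be a positive-dimensional irreducible component of the cycle space through $C$. Its reduced irreducible members are dense and have bounded genus. By Lemma 2.1 and Bishop's theorem, the projection $e$ from the universal cycle over $\mathcal B$ to $Y$ is proper. Its image is analytic and two-dimensional, so it is $Y$.

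If $C^2>0$, all members meet $C$. Hence $\mathcal B$ and $Y$ are compact.

If $C^2=0$, then $C$ is a smooth rational curve with a product neighborhood $C\times\Delta$. A member that meets a fiber of this product contains it, and by area equals it. So $\mathcal B$ is a curve, and $e$ is finite of degree one. This gives a proper map of $Y$ onto a Riemann surface, with general fiber $\mathbb{CP}^1$. If the base were open, $Y$ would be a locally finite blow-up of a $\mathbb{CP}^1$-bundle over an open surface. Its intersection form would then be negative semidefinite. So $Y$ is again compact.

Finally, $C$ is nef and $K_Y\cdot C<0$, so all plurigenera vanish. ∎

## 3. Completion of the envelope and the continuity principle

Let $U$ be a domain in a disc-convex Kähler surface $(X,\omega)$, and let $\mathcal F$ be a set of meromorphic functions on $U$. Its *domain of existence* $(W,\pi)$ is the component containing $U$ in the space of germs of $\mathcal F$-indexed families of meromorphic functions with a common domain. If $\mathcal F$ contains all functions, then $W=\widehat U$.

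**Lemma 3.1.** *Let $Z$ be a smooth connected surface and $F:Z\to X$ a holomorphic map of generic rank two. Let $h$ be a lift of $F$ to $W$ over a nonempty open set. Suppose that each $f\circ h$, $f\in\mathcal F$, extends to a meromorphic function $f_Z$ on $Z$.*

*Let $Z^\circ$ be the set of points $z$ near which all $f_Z$ are pull-backs of meromorphic functions on a common neighborhood of $F(z)$, and put $\Gamma=Z\setminus Z^\circ$. Then:*

1. *$\Gamma$ is analytic, and $h$ extends to a lift $Z^\circ\to W$;*
2. *$h(z)$ leaves every compact subset of $W$ as $z$ tends to a point of $\Gamma$.*

**Proof.** The open set $Z^\circ$ contains the complement of the critical curve of $F$, so it is connected. The germs on $X$ in its definition are unique, and they define the extension of $h$.

Let $H$ be an irreducible component of the critical curve. If $F(H)$ is a point, the identity theorem shows that $H$ lies in $Z^\circ$ or in $\Gamma$. Otherwise $F$ has the local form $(z_1,z_2^k)$ along $H$, outside a discrete subset. Such a point belongs to $Z^\circ$ exactly when all $f_Z$ are invariant under $z_2\mapsto e^{2\pi i/k}z_2$. This condition is open and closed along $H$. So either $H\subset\Gamma$ or $H\cap\Gamma$ is discrete. This proves (1).

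Suppose that $z_n\to z\in\Gamma$ and $h(z_n)\to w$. Take a neighborhood of $w$ that projects isomorphically onto a ball $B$. Take a connected neighborhood $V$ of $z$ with $F(V)\subset B$. The set $V\setminus\Gamma$ is connected, so $h$ maps it into the chosen neighborhood of $w$. Then $z\in Z^\circ$, a contradiction. ∎

**Definition 3.1.** A *puncture* of $W$ is an end of $W$ having a neighborhood isomorphic to $V\setminus\{q\}$, where $(V,q)$ is a normal surface germ, the end corresponds to $q$, and $\pi$ extends meromorphically to $V$.

By normality the germ is determined by the end. Distinct ends have disjoint neighborhoods. Filling in all punctures therefore gives a normal Hausdorff surface $\overline W$.

**Definition 3.2.** A *completion* of $W$ is a smooth surface $Y$ with a proper modification $Y\to\overline W$ such that $\pi$ is holomorphic on $Y$. The modification is required to be an isomorphism outside a discrete set containing the punctures. We denote the preimage of this set by $R$.

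The functions in $\mathcal F$ extend to $Y$, by Levi's theorem on normal spaces [16]. The connected components of the fibers of $\pi:Y\to X$ are compact. Hence, for $y\in Y$ and a small ball $B\ni\pi(y)$, the component of $\pi^{-1}(B)$ containing $y$ is relatively compact in $Y$ and proper over $B$. We call it a *distinguished neighborhood* of $y$.

**Lemma 3.2.** *In Lemma 3.1, let $\Gamma_0$ be a connected component of $\Gamma$ that is a point or a compact curve with negative definite intersection matrix. Then $h$ extends continuously across $\Gamma_0$ as a map to $\overline W$.*

**Proof.** By Grauert's criterion [17], contract $\Gamma_0$ to a normal germ $(V,o)\subset\mathbb C^m$. We may assume that $h$ has discrete fibers on $V\setminus\{o\}$, since by Lemma 3.1(2) no curve through $o$ is contracted.

Take a neighborhood $V'\Subset V$ of $o$ and put $K=h(\partial V')$. The restriction of $h$ to $V'\setminus(\{o\}\cup h^{-1}K)$ is proper over $W\setminus K$. One component of this set contains a punctured neighborhood of $o$. On that component $h$ is a branched covering, of some degree $k$, of a domain $W_1\subset W$.

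Assigning to a point its fiber defines an injective holomorphic map $\Theta:W_1\to\operatorname{Sym}^k\mathbb C^m$. As $z\to o$, the whole fiber through $z$ tends to $o$, again by Lemma 3.1(2). So $\Theta\circ h$ extends to a holomorphic map that is finite at $o$.

Its image is an irreducible surface germ. Outside the center of this germ, $\Theta$ identifies its normalization with a neighborhood of an end of $W$. The closure of the graph of $\pi$ over the normalization is a proper holomorphic image of a neighborhood of $\Gamma_0$, so it is analytic. Thus the end is a puncture, and $h$ tends to it. ∎

**Lemma 3.3.** *A completion $Y$ carries a Kähler form $\omega_0\ge\frac12\pi^*\omega$ that equals $\pi^*\omega$ near any prescribed compact subset of $Y\setminus R$.*

**Proof.** Let $R_i$ be a connected component of $R$. The curves in $R_i$ contracted by $\pi$ have a negative definite intersection matrix. They therefore support a divisor $G$ such that $\mathcal O(-G)$ has positive degree on each of them. This bundle has a metric of positive curvature on every small distinguished neighborhood of a point of $R_i$.

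Patch finitely many such metrics by a partition of unity whose members are locally pulled back from $X$. The resulting curvature form $\theta_i$ is positive on $\ker d\pi$ along $R_i$. The bundle is trivial off $R_i$, so we can make $\theta_i$ vanish outside a small neighborhood of $R_i$.

Choose these neighborhoods disjoint, and choose $\varepsilon_i>0$ so small that $\pi^*\omega+2\varepsilon_i\theta_i>0$ on them. Then $\omega_0=\pi^*\omega+\sum\varepsilon_i\theta_i$ is as required. ∎

We need the following result on families of curves with boundary.

**Proposition 3.4** ([1; Lemma 3.8 and its proof]). *Let smooth connected curves with boundary $(C_n,u_n)$ converge in the Gromov topology to a stable curve $(C_\infty,u_\infty)$ over $X$. Then, for some arbitrarily large $N$, there are a holomorphic family $Z\to\Delta$ of connected nodal curves with boundary and a holomorphic map $F:Z\to X$ with these properties:*

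1. *$(C_N,u_N)$ and $(C_\infty,u_\infty)$ are members of the family, and only finitely many members are singular;*
2. *near the $j$-th boundary circle the family is a product $\Delta\times A_j$ with an annulus;*
3. *on $\Delta\times A_j$ the map $F$ is as close as desired to $u_\infty|_{A_j}$.*

Property (3) holds because the family is induced from an arbitrarily small part of the complete family of [1; Theorem 3.4].

**Theorem 3.5 (continuity principle).** *A completion $Y$, with any Kähler form that is at least $\frac12\pi^*\omega$, is disc-convex modulo $R$.*

**Proof.** It suffices to consider sequences $v_n:C_n\to W$ that are admissible for $\pi^*\omega$. Since $Y\to\overline W$ is proper, we may assume that $R=Y\setminus W$. We must find a subsequence whose images lie in a compact subset of $Y$.

By disc-convexity of $X$ and [1; Theorem 3.1], we may assume that $\pi v_n$ converges to a stable curve $(C_\infty,u_\infty)$. Let $\tau_n:C_n\to C_\infty$ be the associated maps, which collapse circles to the nodes. Preimages of connected sets under $\tau_n$ are connected, and the distance between $\pi v_n$ and $u_\infty\tau_n$ tends to zero uniformly.

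*Step 1. Good points.* Call $c\in C_\infty$ *good* if it has a neighborhood $Q$ such that $\bigcup_n v_n(\tau_n^{-1}Q)\Subset Y$. By a diagonal argument over a countable base, we may assume that passing to a subsequence creates no new good points. Then the following holds.

$(*)$ *If $\tau_n(c_n)\to c$ and $v_n(c_n)$ has an accumulation point $y\in Y$, then $c$ is good.*

Indeed, take a distinguished neighborhood $V$ of $y$ over a ball $B$, and a connected neighborhood $Q$ of $c$ with $u_\infty(\overline Q)\subset B$. Along a subsequence, the connected set $v_n(\tau_n^{-1}Q)$ projects into $B$ and meets $V$. So it lies in $V$.

The good points form an open set containing the boundary. Since $C_\infty$ is compact and connected, it suffices to prove that an irreducible component $E$ containing one good point consists of good points. If $u_\infty|_E$ is constant, take $Q\supset E$ in the argument for $(*)$. Assume that it is not constant, and let $E^*$ be $E$ with the nodes removed.

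*Step 2.* Suppose first that no sequence $v_n(c_n)$ with $\tau_n(c_n)\to c\in E^*$ accumulates in $W$. Choose a good point $c_0\in E^*$. A subsequence of $v_n(\tau_n^{-1}c_0)$ tends to a point of $R$. This point has a neighborhood $V\Subset Y$ with $\partial V\subset W$.

For every path in $E^*$ starting at $c_0$, its image under $v_n\tau_n^{-1}$ misses $\partial V$ for large $n$. The image therefore stays in $V$. By $(*)$, all points of $E^*$ are good, and so are the nodes, by a diagonal choice of the $c_n$.

*Step 3. A family through $E$.* In the remaining case, a subsequence of $v_n$ converges in $W$ on a disc in $E^*$. Remove a smaller disc from $C_\infty$ and the corresponding discs from the $C_n$. We may assume that $v_n$ converges in $W$ near every boundary circle.

Choose a point $a$ of the new collar at which $u_\infty$ is an immersion. Deform the $v_n$ very slightly so that $\pi v_n(a)$ is not on the local branch of $u_\infty$ at $a$. Now apply Proposition 3.4 and resolve the singularities of $Z$. The map $F$ has generic rank two, since otherwise it would send $\Delta\times\{a\}$ into that branch.

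By property (3), $F$ has a lift $h$ to $W$ near $C_N\cup\bigcup_j(\Delta\times A_j)$. This lift extends $v_N$ and agrees with $\lim v_n$ on the collars of $C_\infty$.

We claim that each $f\circ h$ extends meromorphically to $Z$. The classical continuity principle for smooth curves with boundary [10; Theorem 2.1] extends it over all smooth fibers. The extension is single-valued, because it is determined by its values on the collars. Thullen's theorem for meromorphic functions [16] then extends it across the components of singular fibers that have boundary. The remaining components are compact, and they have a negative definite intersection matrix by Zariski's lemma. We contract them and apply Levi's theorem. This proves the claim.

The analytic set $\Gamma$ of Lemma 3.1 misses the collars, so it is proper over $\Delta$. It also misses $C_N$, so its projection to $\Delta$ is discrete. Its connected components are therefore points or negative definite compact curves in fibers. By Lemma 3.2, $h$ extends continuously to a map $Z\to\overline W$.

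*Step 4.* Restricting $h$ and restoring the removed disc, we obtain a lift $h_E$ of $u_\infty$ to $W$ over $E^*$ minus a finite set. Its image is relatively compact in $Y$.

The original maps $v_n\tau_n^{-1}$ converge to $h_E$ on an open set. Their projections converge, and $\pi$ is locally biholomorphic on $W$. Hence they converge to $h_E$ on its whole connected domain. Every point of $E$ is thus a limit of points $\tau_n(c_n)$ with $v_n(c_n)$ in a compact subset of $Y$. By $(*)$, it is good. ∎

**Example 3.6.** *An envelope of meromorphy over a projective surface need not be disc-convex.*

Compactify $T^*\mathbb{CP}^1$ to the Hirzebruch surface $\Sigma_2$, and write covectors as $t\,d\zeta/\zeta$. The involution $\iota(\zeta,t)=(1/\zeta,-t)$ has four fixed points. Let $X$ be the minimal resolution of $\Sigma_2/\iota$.

Take a smooth function $\chi$ that equals $1$ on $[0,\frac12]$, is positive on $[0,2)$, and vanishes on $[2,\infty)$. The closure of $\{t=\chi(|\zeta|)\}$ is a sphere disjoint from its image under $\iota$. A thin neighborhood $U$ of it therefore embeds in $X$.

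Pull back the meromorphic functions on $U$ to the $(\zeta,t)$-plane. The discs $\{|\zeta|\le s,\ t=\chi(s)\}$, $\frac12\le s\le2$, have their boundaries on the graph of $\chi(|\zeta|)$, and the first disc lies in that graph. By the classical continuity principle, all the functions continue to one neighborhood of the fixed point $(1,0)$.

Let $Z$ be the blow-up of this neighborhood at $(1,0)$, and apply Lemma 3.1 to $Z\to X$. The function $t$ is odd under $\iota$, so the exceptional curve lies in $\Gamma$. The discs $\{|\zeta-1|\le r,\ t=1/n\}$ lift to an admissible sequence in $\widehat U$. By Lemma 3.1(2), their centers leave every compact set.

## 4. Blowing down and the proof of the main theorem

**Lemma 4.1.** *Let $(Y,\omega)$ be disc-convex modulo $R$.*

1. *Let $T\subset Y$ be a closed curve whose irreducible components are compact and whose connected components are noncompact. Suppose that each connected component of $R$ lies in $T$ or misses it. Then $Y\setminus T$ is disc-convex modulo $R\setminus T$.*
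2. *Let $\beta:Y\to Y'$ consist of finitely many successive contractions of $(-1)$-curves in each connected component of $R$. Then $Y'$ is disc-convex modulo $\beta(R)$ for a Kähler form $\omega'$ that equals $\omega$ outside any given neighborhood of the contracted curves. The $\omega'$-area of a compact curve is at least the $\omega$-area of its strict transform.*

**Proof.** (1) A sequence admissible in $Y\setminus(R\cup T)$ has a subsequence that Gromov converges in $Y$. The boundary of the limit misses $T$, and the limit has zero intersection number with each irreducible component of $T$. It contains only finitely many of these components. If it met $T$, it would therefore meet some component without containing it, and that intersection number would be positive. So the limit misses $T$.

(2) Consider one contraction $E\mapsto p$. Near $p$ we have $\beta_*\omega=dd^c\varphi$, where $\varphi$ is smooth and strictly plurisubharmonic off $p$ and has a logarithmic pole at $p$. Replace $\varphi$ by a regularized maximum of $\varphi$ and $|z|^2-c$, with $c$ large. This defines $\omega'$, and
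$$[\beta^*\omega']=[\omega]+\omega[E]\cdot[E].$$
The assertion on areas follows.

After all the contractions, $\beta^*\omega'-\omega$ is exact on $Y\setminus R$. By Stokes' theorem the two forms have the same admissible sequences there. ∎

**Theorem 4.2.** *Let $(Y,\omega)$ be disc-convex modulo $R$. Let $M\subset Y\setminus R$ be a closed connected embedded symplectic surface with $c_1[M]>0$ and $M^2>0$. Put $\mu=\omega[M]/c_1[M]$. If the rational curves of area at most $\mu$ form a locally finite family, then $Y$ is compact and has Kodaira dimension $-\infty$.*

**Proof.** Call a rational curve *small* if its area is at most $\mu$.

*Step 1.* Let $\Lambda$ be the union of $R$ and all small curves that miss $M$. Let $T$ be the union of the noncompact connected components of $\Lambda$, and put $Y_1=Y\setminus T$. Let $R_1$ be the union of $R\setminus T$ and all small curves in $Y_1$.

The set $R_1$ is obtained from $\Lambda\setminus T$ by adding finitely many compact curves. Its connected components are therefore compact. By Lemma 4.1(1), $Y_1$ is disc-convex modulo $R_1$.

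*Step 2.* In each connected component of $R_1$ that misses $M$, contract $(-1)$-curves for as long as possible. By Lemma 4.1(2), every small curve in the resulting surface, or in a further blow-down, is the image of a curve in $R_1$. Hence any remaining small $(-1)$-curve comes from one of the finitely many connected components of $R_1$ that meet $M$.

If $E$ is such a curve, use Corollary 2.4 to replace $M$ by a surface of class $[M]+m[E]$ disjoint from $E$. Then contract $E$, keeping the Kähler form unchanged near the new surface. Since $\omega[E]\le\mu$ and $c_1[E]=1$, the inequality $\omega[M]\le\mu c_1[M]$ is preserved. The square of $M$ increases by $m^2$.

After finitely many repetitions we reach a surface $Y_2$ without small $(-1)$-curves.

*Step 3.* By Theorem 2.2, $Y_2$ contains an irreducible compact curve $C$ with $\omega[C]\le\mu c_1[C]$. It has $c_1[C]>0$ and is not a $(-1)$-curve, so $C^2\ge0$ by adjunction. By Lemma 2.5, $Y_2$ is compact and has Kodaira dimension $-\infty$. The same then holds for $Y_1$. Since $Y_1$ is open in the connected surface $Y$, we have $Y_1=Y$. ∎

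To obtain local finiteness we treat one function at a time, and include its degree in the area. Let $\mathcal F=\{f\}$, and take a completion $Y$ on which $f:Y\to\mathbb{CP}^1$ is holomorphic. With $\omega_0$ as in Lemma 3.3, put
$$\omega_Y=\omega_0+\varepsilon f^*\omega_{\rm FS},\qquad\varepsilon>0.\tag{4.1}$$

**Lemma 4.3.** *If infinitely many rational curves of bounded $\omega_Y$-area meet a compact subset of $Y$, then $Y$ contains a rational curve $C$ with $c_1[C]>0$ and $C^2\ge0$.*

**Proof.** Let $u_n:\mathbb{CP}^1\to Y$ be the normalizations of distinct such curves. Each connected component of $R$ has a neighborhood whose compact curves all lie in $R$. We may therefore assume that $u_n(c_n)\to y\in Y\setminus R$ for some points $c_n$.

Put $\Phi=(\pi,f):Y\to X\times\mathbb{CP}^1$. Choose a neighborhood $V$ of $y$ that projects isomorphically onto a ball. Then $\Phi(V)$ is a smooth hypersurface in $\pi(V)\times\mathbb{CP}^1$.

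The maps $\Phi u_n$ have bounded area. By Lemma 2.1, applied to $X$, their images lie in a compact set. So a subsequence converges to a stable map. The complete deformation family $\{\Phi_t\}$ of this closed stable curve has a finite-dimensional base $\mathcal T$ [1; Theorem 3.4]. It contains the $\Phi u_n$ at points $t_n$.

As in the proof of $(*)$, there is a disc $\Delta_0$ in the smooth part of the limit on which the $u_n$ converge to an embedding into $V$. Trivialize the family near $\Delta_0$. The condition $\Phi_t(\Delta_0)\subset\Phi(V)$ defines an analytic subset of $\mathcal T$ containing the $t_n$. One of its irreducible components contains infinitely many of them.

The curves $u_n$ are distinct. So this component contains a holomorphic disc, centered at some $t_N$, along which the images of $\Delta_0$ do not stay in one curve. After shrinking this disc, we get a holomorphic map
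$$(F,f_Z):Z=\mathbb{CP}^1\times\Delta\to X\times\mathbb{CP}^1 .$$
Here $F$ has generic rank two, and on $\Delta_0\times\Delta$ it has a lift $h$ with $f\circ h=f_Z$. By Lemma 3.1, $h$ extends outside an analytic set. It agrees with $u_N$ at all but finitely many points of the central fiber.

We show that $h$ is a meromorphic map to $Y$ near that fiber. For $z\in\mathbb{CP}^1$ take a distinguished neighborhood $V'\to B$ of $u_N(z)$. Take a connected neighborhood $Q$ of $(z,0)$ with $F(Q)\subset B$. By connectedness, $h$ maps the complement of a proper analytic subset of $Q$ into $V'$. After enlarging this subset, $Q\times_BV'$ is a finite covering of the complement, and $h$ is a section of it. The closure of the graph of $h$ is therefore an irreducible component of $Q\times_BV'$, as required.

Thus $h$ is holomorphic near a general fiber close to the central one, and its Jacobian does not vanish identically on that fiber. So $h^*c_1(Y)$ has degree at least $2$ there. The image $C$ of the fiber has $c_1[C]>0$, and $C^2\ge0$ because $C$ moves. ∎

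**Proof of the main theorem.** Let $f$ be meromorphic on $U$.

*Step 1.* Approximate the immersion by a smooth one. Replace each positive double point by a symplectic annulus inside $U$. This does not change the homology class. We may thus assume that $M$ is embedded and, after a small perturbation, that it misses the indeterminacy points of $f$. By (0.1), $M^2>0$.

Take a completion $Y$ of the domain of existence of $f$ on which $f$ is holomorphic, modifying only the punctures and the indeterminacy points. The surface $M$ has a canonical lift $M_Y\subset Y\setminus R$, with the same Chern number and the same square. Choose $\omega_0=\pi^*\omega$ near $M_Y$. For small $\varepsilon$ the surface $M_Y$ is then symplectic for the form (4.1). By Theorem 3.5, $Y$ is disc-convex modulo $R$.

*Step 2. The surface $Y$ is compact and has Kodaira dimension $-\infty$.* If the local finiteness hypothesis of Theorem 4.2 holds, that theorem applies. If it fails, we apply Lemmas 4.3 and 2.5.

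By the classification of Kähler surfaces [17], $Y$ is projective and birationally ruled, and $b_2^+(Y)=1$. The map $\pi:Y\to X$ is surjective and generically finite. So $X$ is compact and has Kodaira dimension $-\infty$. It is therefore projective and birationally ruled as well.

*Step 3. The degree $d$ of $\pi$ is one.* By the projection formula,
$$M_Y^2=M^2,\qquad \pi^*[M]\cdot M_Y=M^2,\qquad(\pi^*[M])^2=d\,M^2 .$$
Since $b_2^+(Y)=1$ and $M^2>0$, the reverse Cauchy–Schwarz inequality gives
$$(M^2)^2\ge d\,(M^2)^2 .$$
Hence $d=1$. Thus $\pi$ is birational, and $f$ extends meromorphically to $X$. Since $f$ was arbitrary, $\widehat U=X$. ∎

We finish with the two kinds of spheres excluded from the main theorem.

**Theorem 4.4.** *Let $M$ be an embedded symplectic sphere of square $-1$ or $0$ in a disc-convex Kähler surface $X$. Let $U\supset M$ be a domain, and let $Y\supset\widehat U$ be a completion. Then $Y$ contains a connected effective cycle of rational curves homologous to $M$. In particular, it contains a rational curve $C$ with $\pi^*c_1(X)[C]>0$.*

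**Proof.** Use the form of Lemma 3.3 and Theorem 3.5. If $M^2=-1$, apply Lemma 2.3 to a sequence of open sets $\mathcal N$ shrinking to $0$. Lemma 2.1 and Gromov compactness give the cycle.

If $M^2=0$, make $M$ complex near one point by a local symplectic isotopy, and blow up that point. The blow-up is again a completion. Choose its Kähler form equal to $\pi^*\omega$ along the part of $M$ that is not complex. The strict transform of $M$ is then a symplectic sphere of square $-1$. Apply the first case and push the cycle down. ∎

**Remark.** The main theorem fails for $c_1(X)[M]=0$, even when $M^2>0$. Let $C$ be a smooth curve of genus at least two on a K3 surface, so that its normal bundle is $K_C$. Choose a nowhere vanishing complex $2$-form on $C$ with integral zero. It equals $\bar\partial s$ for a smooth normal field $s$. For small $\varepsilon>0$, the displacement of $C$ by $\varepsilon s$ is symplectic and totally real. It therefore has Stein neighborhoods, and these carry meromorphic functions that do not extend to $X$.
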